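\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,booktabs}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\newcommand{\ko}{\mathcal O}
\newcommand{\ke}{\mathcal E}
\newcommand{\IP}{\mathbb P}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sing}{Sing}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{introA}{Theorem \ref{thm: planes}}
\newtheorem*{introB}{Theorem \ref{thm: classification}}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title{Smoothness of special triple covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, by a short argument with one Jacobian matrix, which nearly split bundles on the plane are Tschirnhausen bundles of smooth triple covers. The answer corrects the criterion of Istrati, Pokora and Rollenske, whose conditions are necessary but not sufficient. The argument applies to commensurable data on any smooth projective surface.

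Their list of special triple planes that are not minimal of general type remains valid, and we give a short proof of it as well.
\end{abstract}
\subjclass[2020]{14E20, 14J10, 14J29}
\keywords{triple covers, Tschirnhausen bundle, triple planes}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A triple cover $f\colon T\to S$ of smooth surfaces has a Tschirnhausen bundle $\ke=(f_*\ko_T/\ko_S)^\vee$ of rank two. By the work of Miranda \cite{Miranda} and of Casnati and Ekedahl \cite{CE96}, the surface $T$ is a relative cubic in $\IP(\ke)$. To decide whether a given bundle comes from a smooth cover, one thus has to look for a smooth member of a linear system, and this is delicate when the system has base points. For covers of the plane and of K3 surfaces with prescribed invariants, see for example \cite{FPV, CM25, GP}.

Istrati, Pokora and Rollenske \cite{IPR} studied the question for \emph{nearly split} bundles, the quotients of a sum of three line bundles, and called the resulting covers \emph{special}. On the plane such a bundle has a resolution
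\begin{equation}\label{eq: resolution}
0\longrightarrow\ko(d)\xrightarrow{(\gamma_1,\gamma_2,\gamma_3)}\bigoplus_{i=1}^3\ko(d+c_i)\longrightarrow\ke\longrightarrow0 .
\end{equation}
Let $C_i$ be the curve $\gamma_i=0$ and assume $c_1\geq c_2\geq c_3\geq1$. The main theorem of \cite{IPR}, the first one in its introduction, asserts that $\ke$ comes from a smooth triple plane exactly when
\begin{itemize}
\item[(A)] $d+c_3\geq c_1$, or
\item[(B)] $d+c_3\geq c_2$, $d+2c_2\geq c_1+c_3$, and $C_3$ is smooth along $C_2\cap C_3$.
\end{itemize}
\emph{In this form the statement is false.} For instance, every bundle with $d=2$ and $(c_1,c_2,c_3)=(4,2,1)$ satisfies (B), and none of them comes from a smooth cover (Example~\ref{exam: B}). Condition (A) is not sufficient either if $C_3$ has a multiple component (Example~\ref{exam: A}). Under the same hypotheses, the correct equivalence is the following.

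\begin{introA}
Let $\ke$ be a rank two vector bundle on $\IP^2$ with a resolution \eqref{eq: resolution}, where $c_1\geq c_2\geq c_3\geq1$. There is a smooth connected triple plane with Tschirnhausen bundle $\ke$ if and only if at least one of the following holds:
\begin{enumerate}
\item $d+2c_3\geq c_1+c_2$;
\item $d+c_3\geq c_1$ and $C_3$ is reduced;
\item $d+c_3=c_2$, $d+2c_2\geq c_1+c_3$, and $C_3$ is smooth along $C_2\cap C_3$.
\end{enumerate}
\end{introA}

In particular, the necessity of (A) or (B) is true. We obtain the theorem as a case of Theorem~\ref{thm: gci}, which corrects in the same way the result on commensurable data in \cite[Section~5]{IPR}.

The set-up in Section~\ref{sect: covers} is that of \cite{IPR}: the cover is cut out by a linear and a cubic equation in a $\IP^2$-bundle. The base curve $B$ of the cubics, the use of Bertini's theorem outside $B$, and the test for divisibility by a coordinate also come from there. The simplification, in Section~\ref{sect: admissibility}, concerns the analysis along $B$. In \cite{IPR} the linear equation is used to eliminate a variable, which leads to five local computations, spread over two charts and three numerical ranges. We keep both equations. Their Jacobian matrix along $B$ can be written down at sight, and it settles necessity and sufficiency in all ranges at once. The underlying principle, that the linear part of an equation along the base locus governs its singularities there, is classical; see \cite{KA} and \cite[Lemma~1]{Schnell}, and compare the treatment of scrolls in \cite[Chapter~2]{Reid}. The only theorems used in the proof are Bertini's and the structure theorem for triple covers.

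The second theorem in the introduction of \cite{IPR} is not affected by the correction.

\begin{introB}[Istrati--Pokora--Rollenske]
The smooth special triple planes that are not minimal of general type are those in Table~\ref{tab: planes}, and every row occurs.
\end{introB}

We reprove it in Section~\ref{sect: planes} using intersection numbers. No computation of higher plurigenera and no projective models of the surfaces are needed.

\begin{table}[t]
\caption{The thirteen families of \cite{IPR}, with the degree $K_T.H$ added. Rows with $c_3=0$ stand for $\ke=\ko(c_1)\oplus\ko(c_2)$.}
\label{tab: planes}
\centering
\begin{tabular}{cc|ccrr|c}
\toprule
$d$ & $(c_1,c_2,c_3)$ & $p_g$ & $q$ & $K_T^2$ & $K_T.H$ & $\kappa$\\
\midrule
$0$ & $(1,1,0)$ & $0$ & $0$ & $8$ & $-5$ & $-\infty$\\
$0$ & $(2,1,0)$ & $0$ & $0$ & $3$ & $-3$ & $-\infty$\\
$0$ & $(2,2,0)$ & $0$ & $0$ & $-1$ & $-1$ & $-\infty$\\
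$0$ & $(1,1,1)$ & $0$ & $1$ & $0$ & $-3$ & $-\infty$\\
$0$ & $(2,2,2)$ & $0$ & $1$ & $-9$ & $3$ & $-\infty$\\
$1$ & $(1,1,1)$ & $0$ & $0$ & $-4$ & $1$ & $-\infty$\\
\midrule
$0$ & $(3,2,0)$ & $1$ & $0$ & $-1$ & $1$ & $0$\\
$1$ & $(2,1,1)$ & $1$ & $0$ & $-3$ & $3$ & $0$\\
\midrule
$0$ & $(3,3,0)$ & $2$ & $0$ & $0$ & $3$ & $1$\\
$0$ & $(3,3,3)$ & $3$ & $1$ & $0$ & $9$ & $1$\\
$1$ & $(2,2,1)$ & $2$ & $0$ & $-1$ & $5$ & $1$\\
\midrule
$1$ & $(3,2,1)$ & $4$ & $0$ & $5$ & $7$ & $2$\\
$1$ & $(4,2,1)$ & $7$ & $0$ & $15$ & $9$ & $2$\\
\bottomrule
\end{tabular}
\end{table}

\subsection*{Notation and conventions}
Throughout, $S$ is a smooth connected complex projective surface and $A\not\sim0$ is a divisor with $|A|$ base point free. We put $\ko(m)=\ko_S(mA)$ and call its sections \emph{forms of degree $m$}. This bundle is globally generated for $m\geq0$ and has no non-zero section for $m<0$. Curves may be non-reduced, and $\Sing C$ includes the multiple components of $C$. A triple cover is a finite flat morphism of degree three. All references to \cite{IPR} are to the arXiv version.

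\section{Special triple covers}\label{sect: covers}

\subsection{The structure theorem}
For a rank two bundle $\ke$ on $S$, let $\pi\colon\IP=\IP(\ke)\to S$ be the bundle of its one-dimensional quotients.

\begin{thm}[Miranda \cite{Miranda}, Casnati--Ekedahl \cite{CE96}]\label{thm: CE}
If a section in
\[H^0(\IP,\ko_\IP(3)\otimes\pi^*\det\ke^\vee)=H^0(S,\Sym^3\ke\otimes\det\ke^\vee)\]
vanishes identically on no fibre of $\pi$, then its zero scheme in $\IP$ is a triple cover of $S$ with Tschirnhausen bundle $\ke$. Every smooth triple cover with Tschirnhausen bundle $\ke$ arises in this way.
\end{thm}

\subsection{Equations}
Fix integers $d$ and $c_1\geq c_2\geq c_3\geq1$, and non-zero forms $\gamma_i$ of degree $c_i$ on $S$ whose zero divisors satisfy $C_1\cap C_2\cap C_3=\emptyset$. Define $\ke$ by \eqref{eq: resolution} and write $\tilde\ke$ for the middle term. The three summands of $\tilde\ke$ give fibre coordinates $u,v,w$ on $\IP(\tilde\ke)$, in which
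\[\IP=\{\gamma_1u+\gamma_2v+\gamma_3w=0\}\subset\IP(\tilde\ke).\]
This threefold contains the curve
\[B=\{u=v=\gamma_3=0\},\]
which $\pi$ maps isomorphically onto $C_3$.

Since $\det\ke=\ko(2d+c_1+c_2+c_3)$, the space $V=H^0(S,\Sym^3\tilde\ke\otimes\det\ke^\vee)$ consists of the cubics
\[\eta=\sum_{i+j+k=3}f_{ijk}\,u^iv^jw^k,\qquad \deg f_{ijk}=d+(i-1)c_1+(j-1)c_2+(k-1)c_3.\]
Let $T_\eta\subset\IP$ be the zero scheme of $\eta$. We use the terminology of \cite{IPR}.

\begin{defin}
A bundle is \emph{admissible} if it is the Tschirnhausen bundle of a smooth connected triple cover. The bundle $\ke$ is \emph{gci-admissible} if such a cover can be found among the global complete intersections $T_\eta$, $\eta\in V$.
\end{defin}

We say that a monomial \emph{occurs} if the degree of its coefficient is non-negative. In that case the coefficient can take any value at a given point of $S$; otherwise it is zero. Replacing a factor $w$ by $v$, or $v$ by $u$, does not lower the degree. Four coefficients matter, and we give two of them short names:
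\[
\begin{array}{c|c|l}
\text{monomial}&\text{coefficient}&\text{degree}\\ \hline
w^3&f_{003}&d+2c_3-c_1-c_2\\
uw^2&g:=f_{102}&d+c_3-c_2\\
vw^2&h:=f_{012}&d+c_3-c_1\\
v^3&f_{030}&d+2c_2-c_1-c_3
\end{array}
\]

\begin{rem}\label{rem: small}
Call a closed set $\Sigma\subset S$ \emph{small} if the morphism given by $|A|$ maps it to a finite set. On the plane, small just means finite. In general:
\begin{itemize}
\item[(a)] If some form of positive degree has no zero on $\Sigma$, then $\Sigma$ is small. Indeed, $\Sigma$ then contains no curve $D$ with $A.D>0$.
\item[(b)] If $\Sigma$ is small, then a general element of a vector space of forms without base points on $\Sigma$ has no zero on $\Sigma$. Indeed, $\ko(1)$ is trivial on $\Sigma$, so it suffices to test one point in each connected component.
\end{itemize}
By (a), applied to $\gamma_1$, the set $C_2\cap C_3$ is small. The curve $C_3$ is small exactly when $A^2=0$.
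\end{rem}

\section{Necessary and sufficient conditions for admissibility}\label{sect: admissibility}

We first examine $T_\eta$ along $B$, and then away from it.

\begin{lem}[Smoothness along $B$]\label{lem: jacobian}
Assume that $w^3$ does not occur. Then $B\subset T_\eta$, and $T_\eta$ is a smooth surface at all points of $B$ if and only if
\begin{equation}\tag{$*$}\label{eq: J}
\begin{gathered}
g\text{ and }h\text{ have no common zero on }C_3,\text{ and}\\
\gamma_1h-\gamma_2g\text{ has no zero on }\Sing C_3.
\end{gathered}
\end{equation}
\end{lem}

\begin{proof}
Take local coordinates $t_1,t_2$ and a trivialisation of $\ko(1)$ near $p\in C_3$, and set $w=1$. The equations of $T_\eta$ in $\IP(\tilde\ke)$ are
\[\gamma_1u+\gamma_2v+\gamma_3=0,\qquad gu+hv+(\text{terms in }(u,v)^2)=0.\]
Both vanish on $B$. At the point of $B$ over $p$, their Jacobian matrix with respect to $u,v,t_1,t_2$ is
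\[\begin{pmatrix}\gamma_1&\gamma_2&\partial_1\gamma_3&\partial_2\gamma_3\\ g&h&0&0\end{pmatrix}.\]
If $C_3$ is smooth at $p$, the rank is two exactly when the second row is non-zero. If $C_3$ is singular at $p$, the rank is two exactly when the first minor is non-zero.
\end{proof}

\begin{lem}[The general cubic]\label{lem: general}
Assume that $uw^2$ and $v^3$ occur, and let $\eta\in V$ be general. Then $T_\eta$ is a connected triple cover with Tschirnhausen bundle $\ke$, smooth outside $B$. If $w^3$ occurs, it is smooth everywhere.
\end{lem}

\begin{proof}
Together with $uw^2$, all monomials divisible by $u$ occur. Since $u^3$ and $v^3$ occur, the base locus of $V$ on $\IP$ lies in $B$, and it is empty if $w^3$ occurs too. Bertini's theorem gives the assertions on smoothness.

Next we show that $T_\eta$ contains no fibre $\pi^{-1}(p)$. If $p\notin C_2\cap C_3$, then $u$ is not identically zero on this line. The restriction of $V$ to the line contains $u$ times every binary quadric, so vanishing on the line imposes at least three linear conditions. As $p$ moves in a surface, a general $\eta$ vanishes on no such fibre. If $p\in C_2\cap C_3$, the fibre contains $(0:1:0)$, where $\eta$ has the value $f_{030}(p)$. By Remark~\ref{rem: small}(b), a general $f_{030}$ has no zero on $C_2\cap C_3$.

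Thus Theorem~\ref{thm: CE} applies. Finally, $d+c_i\geq d+c_3\geq c_2>0$, so $\ke^\vee\subset\bigoplus\ko(-d-c_i)$ has no non-zero section and $h^0(\ko_{T_\eta})=1$.
\end{proof}

\begin{thm}[Commensurable data]\label{thm: gci}
The bundle $\ke$ is gci-admissible if and only if at least one of the following holds:
\begin{enumerate}
\item $d+2c_3\geq c_1+c_2$;
\item $d+c_3\geq c_1$ and $\Sing C_3$ is small;
\item $d+c_3\geq c_2$, with equality if $A^2>0$; moreover $d+2c_2\geq c_1+c_3$, and $C_3$ is smooth along $C_2\cap C_3$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose that $T_\eta$ is a smooth connected triple cover and that (i) fails. Then $w^3$ does not occur, so \eqref{eq: J} holds.

If $d+c_3\geq c_1$, the form $\gamma_1h-\gamma_2g$ has positive degree $d+c_3$. Hence $\Sing C_3$ is small, which is (ii).

If $d+c_3<c_1$, then $h=0$. Now \eqref{eq: J} says that $\gamma_2$ has no zero on $\Sing C_3$ and that $g$ has no zero on $C_3$. The latter forces $\deg g\geq0$, with equality unless $C_3$ is small. Moreover $v^3$ occurs: otherwise $u$ divides $\eta$, and the prime divisor $T_\eta$, of degree three over $S$, contains the divisor $\{u=0\}$ of degree one. This gives (iii).

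Conversely, each of the three conditions implies that $uw^2$ and $v^3$ occur, so Lemma~\ref{lem: general} applies and settles case (i). If (i) fails, we also need \eqref{eq: J} for a general $\eta$. This condition is open because $C_3$ is projective, so it suffices to find one pair $(g,h)$ satisfying it.

In case (ii), take $g$ and $h$ general. Then $g$ has finitely many zeros on $C_3$, and $h$ avoids them. Since $\gamma_1$ and $\gamma_2$ have no common zero on $C_3$, the forms $\gamma_1h-\gamma_2g$ have no base point there, and a general one has no zero on the small set $\Sing C_3$.

In case (iii), take $h=0$ and $g$ without zeros on $C_3$: a non-zero constant if $A^2>0$, and a general form if $A^2=0$.
\end{proof}

\section{Special triple planes}\label{sect: planes}

From now on $S=\IP^2$ and $A$ is a line.

\subsection{Admissibility}

\begin{thm}\label{thm: planes}
A rank two vector bundle $\ke$ on $\IP^2$ with a resolution \eqref{eq: resolution}, where $c_1\geq c_2\geq c_3\geq1$, is admissible if and only if at least one of the following holds:
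\begin{enumerate}
\item $d+2c_3\geq c_1+c_2$;
\item $d+c_3\geq c_1$ and $C_3$ is reduced;
\item $d+c_3=c_2$, $d+2c_2\geq c_1+c_3$, and $C_3$ is smooth along $C_2\cap C_3$.
\end{enumerate}
\end{thm}

\begin{proof}
As $\ke$ is locally free of rank two, the $\gamma_i$ have no common zero. Since any two plane curves meet, none of the $\gamma_i$ is the zero form. The kernel of $\Sym^3\tilde\ke\to\Sym^3\ke$ is $(\Sym^2\tilde\ke)(d)$, a sum of line bundles, so all its twists have vanishing $H^1$. Hence every section of $\Sym^3\ke\otimes\det\ke^\vee$ lifts to $V$, and by Theorem~\ref{thm: CE} admissible means gci-admissible. Now apply Theorem~\ref{thm: gci}, noting that $\Sing C_3$ is finite exactly when $C_3$ is reduced.
\end{proof}

\begin{rem}
We also recover the accompanying statement of \cite[Section~7]{IPR}, that (i) is equivalent to the global generation of $\Sym^3\tilde\ke\otimes\det\ke^\vee$, and to that of its quotient $\Sym^3\ke\otimes\det\ke^\vee$. If (i) holds, all monomials occur, so both bundles are globally generated. If (i) fails, every section of either bundle vanishes on $B$ as a cubic, so neither is.
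\end{rem}

The next two examples show that the changes to conditions (A) and (B) of the introduction cannot be avoided.

\begin{exam}[The case $d=2$, $(c_1,c_2,c_3)=(4,2,1)$]\label{exam: B}
Take any forms of these degrees without a common zero. Condition (B) holds, because $3\geq2$, $6\geq5$ and $C_3$ is a line. The coefficients of $w^3$, $vw^2$, $uw^2$ have degrees $-2$, $-1$, $1$. So $h=0$, the linear form $g$ has a zero on $C_3$, and \eqref{eq: J} fails for every $\eta$. Thus $\ke$ is not admissible.

Here is an independent check. The curve $B\cong\IP^1$ is the zero scheme of $(u,v)$ in $\IP$, and $\ko_\IP(1)$ has degree $3$ on it because $w$ does not vanish there. Since $\tilde\ke=\ko(6)\oplus\ko(4)\oplus\ko(3)$, we get $N_{B/\IP}=\ko_B(-3)\oplus\ko_B(-1)$. A cover $T\subset\IP$ has $T.B=9-11=-2$, so it contains $B$. If $T$ were smooth, there would be a surjection
\[\ko_B(-3)\oplus\ko_B(-1)\longrightarrow N_{T/\IP}|_B=\ko_B(-2),\]
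and no such surjection exists.
\end{exam}

\begin{exam}[The case $d=1$, $(\gamma_1,\gamma_2,\gamma_3)=(x^3,y^3,z^2)$]\label{exam: A}
Condition (A) holds. The monomial $w^3$ does not occur, and $g,h$ are constants. The form $hx^3-gy^3$ has a zero on the line $\Sing C_3=\{z=0\}$, so $\ke$ is not admissible.
\end{exam}

\begin{rem}
By Theorem~\ref{thm: planes}, a bundle satisfying (A) or (B) fails to be admissible in exactly two situations: when $c_2<d+c_3<c_1$, and when $c_1\leq d+c_3<c_1+c_2-c_3$ and $C_3$ is not reduced.

The gap in \cite[Section~5]{IPR} is the reduction to finding, for each point of $B$ separately, a cubic that is smooth at that point. In both examples such cubics exist, but the singular point moves along $B$ with the cubic.
\end{rem}

\subsection{Triple planes that are not minimal of general type}
We now allow $c_3=0$ as well. Then $\ke$ splits, and we normalise to $d=0$, so that $\ke=\ko(c_1)\oplus\ko(c_2)$ and $\eta$ is a cubic in $u,v$. As is well known, this bundle is admissible exactly when
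\begin{equation}\label{eq: split}
0<c_2\leq c_1\leq2c_2.
\end{equation}
Indeed, connectedness means $c_2>0$, and $v^3$ must occur since $u$ cannot divide $\eta$. Conversely, under \eqref{eq: split} all four monomials occur, so a general cubic defines a smooth surface containing no fibre.

Let $T$ be a smooth connected special triple plane. Write $H$ for the pullback of a line, $\xi$ for the class of $\ko_\IP(1)$, and
\[e_1=2d+\textstyle\sum_ic_i,\qquad e_2=d^2+d\sum_ic_i+\sum_{i<j}c_ic_j\]
for the Chern numbers of $\ke$. We recall the invariants of $T$, compare \cite{Miranda}. As $T\sim3\xi-e_1H$ and $K_\IP\sim-2\xi+(e_1-3)H$, adjunction gives $K_T\sim(\xi-3H)|_T$. From $\xi H^2=1$, $\xi^2H=e_1$ and $\xi^3=e_1^2-e_2$ we obtain
\[K_T.H=2e_1-9,\qquad K_T^2=2e_1^2-12e_1+27-3e_2.\]
From $f_*\ko_T=\ko\oplus\ke^\vee$, Serre duality and \eqref{eq: resolution} we obtain
\[p_g=h^0(\ke(-3))=\textstyle\sum_ih^0(\ko(d+c_i-3))-h^0(\ko(d-3)).\]
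The irregularity $q=h^1(\ke^\vee)$ is $0$ in the split case. Otherwise it is $h^0(\ko(-d))$, by the dual of \eqref{eq: resolution}. These formulas give all numerical columns of Table~\ref{tab: planes} except $\kappa$, for which we use a standard estimate.

\begin{lem}\label{lem: kodaira}
If $\kappa(T)\geq0$, then $K_T.H\geq0$ and $K_T^2+K_T.H\geq0$. Equality in the second inequality implies $\kappa(T)=0$.
\end{lem}

\begin{proof}
The first inequality holds because $H$ is ample on $T$. Let $\sigma\colon T\to T_0$ be the map to the minimal model, composed of $n$ blow-ups. Then $K_T^2=K_{T_0}^2-n$, and $K_T-\sigma^*K_{T_0}$ is effective with $n$ components. Therefore
\[K_T^2+K_T.H\geq K_{T_0}^2+\sigma^*K_{T_0}.H,\]
and both terms on the right are non-negative. If the last one is zero, every effective pluricanonical divisor on $T_0$ is zero, so $\kappa(T)=0$.
\end{proof}

\begin{thm}[Istrati--Pokora--Rollenske]\label{thm: classification}
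A smooth connected special triple plane fails to be minimal of general type if and only if its data appear in Table~\ref{tab: planes}. Every row occurs, with the invariants listed.
\end{thm}

\begin{proof}
Put $a=d+c_1$. Put $b=d+c_3$ if $c_3>0$, and $b=c_2$ in the split case. Then $\ke(-b)$ is globally generated, so $K_T$ is nef if $b\geq3$. The section $u$ cuts out a divisor $U\geq0$ on $T$ with
\[K_T\sim U+(a-3)H,\]
so $K_T$ is big if $a\geq4$. Hence $T$ is minimal of general type unless $a=b=3$ or $b\leq2$. If $c_3>0$, Theorem~\ref{thm: planes} gives
\begin{equation}\label{eq: bounds}
c_2\leq d+c_3,\qquad c_1\leq d+2c_2-c_3,
\end{equation}
and in particular $d\geq0$. We write the data as $(d;c_1,c_2,c_3)$.

For $a=b=3$ the possibilities are $(0;3,3,0)$, $(0;3,3,3)$, $(1;2,2,2)$ and $(2;1,1,1)$, and $K_T$ is nef. The last two have $K_T^2=2$ and are minimal of general type. The first two have $K_T^2=0$ and $p_g\geq2$, so $\kappa=1$.

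For $b\leq2$, the inequalities \eqref{eq: split} and \eqref{eq: bounds} leave the other eleven rows of the table and $(0;4,2,0)$. In the latter case the coefficient of $v^3$ is a non-zero constant, so $U=0$ and $K_T\sim H$ is ample. Lemma~\ref{lem: kodaira} gives $\kappa=-\infty$ in the first six rows. It gives $\kappa=0$ in the next two, where $p_g=1$ and $K_T^2+K_T.H=0$.

There remain the data $(1;c_1,2,1)$ with $c_1=2,3,4$. Here $w^3$ does not occur, so $B\subset T$. We have $H.B=1$, and $\xi.B=2$ because $w$ has no zero on $B$. Thus $K_T.B=-1$. For $c_1=3,4$ it follows that $K_T$ is big but not nef, so $T$ is a non-minimal surface of general type. For $c_1=2$, the canonical sections $u,v$ have common zero scheme $B$, so $F=K_T-B$ is base point free. Since $H.F=4$ and $K_T.F=0$, the divisor $K_T$ is not big. With $p_g=2$ this gives $\kappa=1$.

Finally, the split rows occur by \eqref{eq: split}, the rows $(1;c_1,2,1)$ by Theorem~\ref{thm: planes}(iii), and all other rows by Theorem~\ref{thm: planes}(i).
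\end{proof}

\end{document}
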